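\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\allowdisplaybreaks

\title[Failure of the nonlocal kinetic Harnack inequality]
{A short proof of the failure of the Harnack inequality for nonlocal kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kassmann and Weidner showed that nonnegative solutions of the fractional
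Kolmogorov equation need not satisfy a Harnack inequality. We give an elementary
and self-contained proof of their theorem, with the same rate of blow-up. It uses
neither a fundamental solution nor a kinetic boundary value problem. The
counterexamples are smooth, and each is a finite sum of Fourier modes in the
position variable. A barrier shows that they are large at one point, and their
mean in the position variable shows that they are small at another.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof that there is \textit{no Harnack inequality} for the
stationary fractional Kolmogorov equation
\begin{align}
\label{eq:stationary}
\cK f := v \cdot \nabla_x f + (-\Delta_v)^s f = 0 ~~ \text{ in } \cB := B_1 \times B_1 \subset \R^d \times \R^d.
\end{align}
Throughout, $d \in \N$, $s \in (0,1)$, $B_r = B_r(0)$, and
\begin{align*}
(-\Delta_v)^s f(x,v) = c_{d,s} ~\text{p.v.} \int_{\R^d} \frac{f(x,v) - f(x,w)}{|v-w|^{d+2s}} \dd w,
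\end{align*}
with $c_{d,s} > 0$ chosen so that the Fourier symbol is $|\xi|^{2s}$. The result
is due to Kassmann and Weidner \cite[Theorem 1.1]{KaWe24}.

\begin{theorem}
\label{thm:main}
Let $d \in \N$, $s \in (0,1)$, and $\zeta = (\frac12 e_d, 0) \in \R^d \times \R^d$.
There is $c_0 = c_0(d,s) > 0$ with the following property. For each
$\eps \in (0,1)$ there is a smooth function $f_\eps : \R^d \times \R^d \to (0,1]$
which solves \eqref{eq:stationary} pointwise and satisfies
\begin{align*}
f_\eps(\zeta) \le c_0 \, \eps^{d(1+2s) - 2s} f_\eps(0).
\end{align*}
Since $d(1+2s) - 2s \ge 1$, it follows that $f_\eps(0)/f_\eps(\zeta) \to \infty$ as $\eps \to 0$.
\end{theorem}

The functions $f_\eps$ are also stationary solutions of $\partial_t f + \cK f = 0$,
so they are counterexamples for that equation as well. They differ from the
functions in \cite{KaWe24}: they are smooth in the whole space and solve the
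equation in all of $\R^d \times B_1$. They obey the same two bounds
$f_\eps(0) \ge c\,\eps^{2s}$ and $f_\eps(\zeta) \le C \eps^{d(1+2s)}$ as in
\cite[Lemmas 1.2 and 1.3]{KaWe24}.

We begin with the related literature. After that we describe the construction and
reduce Theorem \ref{thm:main} to two lemmas.

\subsection{Background on nonlocal kinetic equations}

The operator $\partial_t + \cK$ is the model case of a class of kinetic
integro-differential operators connected with the non-cutoff Boltzmann equation.
For this class, Imbert and Silvestre \cite{ImSi20} proved a weak Harnack
inequality and H\"older estimates. When the diffusion is of second order, the full
Harnack inequality is available even for rough coefficients \cite{GIMV19}.
Theorem \ref{thm:main} shows that it does not extend to $s < 1$. Positive results
require either that the equation hold for all velocities \cite{Loh24}, or that a
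tail term be added \cite{APP24}.

The proof in \cite{KaWe24} solves a Dirichlet problem in $\cB$ and represents the
solution through the fundamental solution of $\partial_t + \cK$ with zero exterior
data. The lower bound at the origin comes from the scaling and domain monotonicity
of this kernel. For the upper bound at $\zeta$, the kernel is compared with the
fundamental solution in the whole space, whose velocity integral is computed by the
Fourier transform and estimated through the decay of the fractional heat kernel.
Anceschi, Palatucci, and Piccinini \cite{APP24} adapt this construction, again
using the Dirichlet kernel, to show that their integrability condition on the tail
is optimal. Sharp pointwise bounds for the fundamental solution have since been
obtained in \cite{HoZh24,Gru24}, and upper bounds for rough kernels in
\cite{AuNi26}. None of these kernels or estimates is needed here.

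\subsection{Background on Harnack inequalities for nonlocal operators}

For elliptic and parabolic equations with kernels comparable to $|v-w|^{-d-2s}$,
globally nonnegative solutions satisfy a Harnack inequality, see
\cite{BaLe02,DKP14,KaWe23}. For more singular or irregular jump measures this can
be false, as shown by probabilistic methods in \cite{BoSz05,BaCh10,MaMu22}. The
example of Bass and Chen \cite{BaCh10} concerns jumps along the coordinate axes,
and its exterior datum lives on a thin set that only few interior points can reach
in one jump. As observed in \cite{KaWe24}, the operator $\cK$ behaves similarly,
because its jumps leave $x$ unchanged.

\subsection{Strategy of proof}

We take the basic mechanism from \cite{KaWe24}. A datum placed at distant
velocities and concentrated on $|x| \lesssim \eps^{1+2s}$ acts as a source inside
the domain, and by scaling this source produces a value of order $\eps^{2s}$ at
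the origin. The proof becomes shorter through two observations.

First, \textit{no pointwise upper bound at a prescribed point is needed}. If the
solution is periodic in $x$, then integration in $x$ removes the transport term,
so the mean of the solution is proportional to the mean of the datum. Thus the
solution is small at some point, and the symmetries of $\cK$ move this point to
$\zeta$. These symmetries are the maps $T_{r,O}(x,v) = (r^{1+2s} Ox, rOv)$, where
$r > 0$ and $O$ is an orthogonal matrix. A change of variables gives
\begin{align}
\label{eq:scaling}
\cK (f \circ T_{r,O}) = r^{2s} (\cK f) \circ T_{r,O}.
\end{align}

Second, \textit{no boundary condition is needed}. We may alter $\cK$ as we like
for $|v| \ge 1$, and we do so in such a way that each Fourier mode in $x$ solves a
coercive elliptic equation on $\R^d$.

The remaining devices are standard. We use a kernel of Fej\'er type as the datum,
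and a rescaled bump function as a barrier, as is common for nonlocal equations
(see for instance \cite{Sil06}). The only results we quote are the Lax--Milgram
theorem and the basic properties of the spaces $H^r(\R^d)$, see \cite{DPV12}.

We now give the construction. Fix $\chi \in C_c^\infty(B_2)$ with
$0 \le \chi \le 1$ and $\chi = 1$ in $B_1$, and set
\begin{align*}
\cL := \chi(v) \, v \cdot \nabla_x + (-\Delta_v)^s + 1 - \chi(v), \qquad
\phi := \chi(\cdot - 4e_d), \qquad h := -\chi \, (-\Delta)^s \phi.
\end{align*}
Then $\cL = \cK$ in $\R^d \times B_1$. Since $\phi$ vanishes in $B_2$, we have
$h(v) = c_{d,s} \chi(v) \int \phi(w) |v-w|^{-d-2s} \dd w$. Hence
\begin{align}
\label{eq:h}
h \in C_c^\infty(\R^d), \qquad h \ge 0, \qquad h_0 := \inf_{B_1} h > 0.
\end{align}
The positivity of $h_0$ is the nonlocal effect behind Theorem \ref{thm:main}: for
the Laplacian, $h$ would be zero.

For $\eps \in (0,1)$, let
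$\Lambda_\eps := \{ k \in \Z^d : |k| \le \eps^{-1-2s} \}$ and define the
trigonometric polynomial
\begin{align*}
g_\eps(x) := \bigg| \frac{1}{\# \Lambda_\eps} \sum_{k \in \Lambda_\eps} e^{ik \cdot x} \bigg|^2.
\end{align*}
In Section \ref{sec:prelim} we construct a smooth bounded function $U_\eps$,
periodic in $x$, with
\begin{align}
\label{eq:U}
\cL U_\eps = g_\eps(x) h(v) ~~ \text{ in } \R^d \times \R^d.
\end{align}
In $\R^d \times B_1$ we have $\cK U_\eps = g_\eps h$ and, as $\phi$ vanishes in
$B_1$, also $\cK(g_\eps \phi) = g_\eps (-\Delta)^s \phi = - g_\eps h$. Therefore
\begin{align}
\label{eq:F}
F_\eps(x,v) := U_\eps(x,v) + g_\eps(x) \phi(v)
\qquad \text{solves} \qquad \cK F_\eps = 0 ~~ \text{ in } \R^d \times B_1.
\end{align}
The next two lemmas contain all that we need to know about $F_\eps$. Their
constants depend only on $d$, $s$, and the fixed function $\chi$.

\begin{lemma}
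\label{lemma:lower}
There are $c_1, C_1 > 0$ such that for all $\eps \in (0,1)$:
\begin{align*}
0 \le F_\eps \le C_1 ~~ \text{ in } \R^d \times \R^d, \qquad F_\eps(0) \ge c_1 \eps^{2s}.
\end{align*}
\end{lemma}

\begin{lemma}
\label{lemma:mean}
There is $c_2 > 0$ such that for all $\eps \in (0,1)$:
\begin{align*}
\int_{[-\pi,\pi]^d} F_\eps(x,0) \dd x \le c_2 \eps^{d(1+2s)}.
\end{align*}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x_\eps$ minimize $F_\eps(\cdot,0)$ over
$A := \{ \frac14 \le |x| \le \frac12 \}$. Since $F_\eps \ge 0$, Lemma
\ref{lemma:mean} gives $F_\eps(x_\eps,0) \le c_2 |A|^{-1} \eps^{d(1+2s)}$. Choose
$r \in (0,1]$ and an orthogonal matrix $O$ with $r^{1+2s} = 2|x_\eps|$ and
$Oe_d = x_\eps/|x_\eps|$. The map $T_{r,O}$ fixes the origin, sends $\zeta$ to
$(x_\eps,0)$, and maps $\R^d \times B_1$ into itself. By \eqref{eq:scaling} and
\eqref{eq:F}, the smooth function
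\begin{align*}
f_\eps := \frac{F_\eps \circ T_{r,O} + \eps^{d(1+2s)}}{C_1 + 1}
\end{align*}
solves $\cK f_\eps = 0$ in $\R^d \times B_1 \supset \cB$. By Lemma
\ref{lemma:lower}, it takes values in $(0,1]$, and
\begin{align*}
f_\eps(0) \ge \frac{c_1}{C_1 + 1} \, \eps^{2s}, \qquad
f_\eps(\zeta) \le \frac{c_2 |A|^{-1} + 1}{C_1 + 1} \, \eps^{d(1+2s)}.
\end{align*}
The theorem follows with $c_0 = (c_2 |A|^{-1} + 1)/c_1$.
\end{proof}

\subsection{Outline}
Section \ref{sec:prelim} contains the maximum principle for $\cL$ and the
construction of $U_\eps$. Lemma \ref{lemma:lower} is proved in Section
\ref{sec:lower}, and Lemma \ref{lemma:mean} in Section \ref{sec:mean}.

\section{Preliminaries}
\label{sec:prelim}

Let $\cX$ be the space of smooth functions $\R^d \times \R^d \to \R$ that have
bounded derivatives of all orders, are $2\pi$-periodic in each $x_j$, and tend to
zero as $|v| \to \infty$, uniformly in $x$.

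\begin{lemma}
\label{lemma:max}
If $W \in \cX$ and $\cL W \ge 0$ in $\R^d \times \R^d$, then $W \ge 0$.
\end{lemma}

\begin{proof}
Otherwise $W$ attains a negative global minimum at some point $(x_0,v_0)$. There,
$\nabla_x W = 0$ and $(1-\chi) W \le 0$. Moreover, $(-\Delta_v)^s W(x_0,v_0) < 0$,
because $W(x_0,v_0) \le W(x_0,w)$ for all $w$, with strict inequality for large
$|w|$. Thus $\cL W(x_0,v_0) < 0$, a contradiction.
\end{proof}

Next, we solve \eqref{eq:U} for a single Fourier mode.

\begin{lemma}
\label{lemma:modes}
For each $k \in \Z^d$ there is $u_k \in \bigcap_{r \ge 0} H^r(\R^d;\C)$ such that
\begin{align*}
\cL \big( e^{ik \cdot x} u_k(v) \big) = e^{ik \cdot x} h(v) ~~ \text{ in } \R^d \times \R^d.
\end{align*}
\end{lemma}

\begin{proof}
With $m(v) := \chi(v)(1 - ik \cdot v) \in C_c^\infty(\R^d;\C)$, the equation for $u_k$ is
\begin{align}
\label{eq:mode}
(-\Delta)^s u_k + (1 - m) u_k = h ~~ \text{ in } \R^d.
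\end{align}
The associated sesquilinear form $a$ is bounded on $H^s(\R^d;\C)$, and
\begin{align*}
\re a(u,u) = \frac{c_{d,s}}{2} \iint_{\R^d \times \R^d} \frac{|u(v) - u(w)|^2}{|v-w|^{d+2s}} \dd v \dd w
+ \int_{\R^d} (1 - \chi) |u|^2 \dd v.
\end{align*}
This controls the $H^s$ seminorm of $u$ and $\int_{\R^d \setminus B_2} |u|^2$. It
also controls $\int_{B_2} |u|^2$, as one sees by integrating
$|u(v)|^2 \le 2|u(v) - u(w)|^2 + 2|u(w)|^2$ over $v \in B_2$ and
$w \in B_3 \setminus B_2$. So $a$ is coercive, and the Lax--Milgram theorem
provides a weak solution $u_k \in H^s$ of \eqref{eq:mode}. If $u_k \in H^r$ for
some $r \ge 0$, then $(1 + (-\Delta)^s) u_k = h + m u_k \in H^r$, and the Fourier
transform shows that $u_k \in H^{r+2s}$. Hence $u_k \in H^r$ for all $r$, and
\eqref{eq:mode} holds pointwise.
\end{proof}

By the Sobolev embedding, $u_k$ is smooth, has bounded derivatives, and tends to
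zero at infinity. Passing to the real part, we may assume that $u_0$ is real.
Viewed as a function of $(x,v)$, it belongs to $\cX$ and satisfies $\cL u_0 = h$.
Note that the functions $u_k$ do not depend on $\eps$.

Write $g_\eps$ as a finite sum $\sum_k \widehat{g}_\eps(k) e^{ik \cdot x}$ and define
\begin{align}
\label{eq:def-U}
U_\eps(x,v) := \re \sum_{k} \widehat{g}_\eps(k) e^{ik \cdot x} u_k(v).
\end{align}
Then $U_\eps \in \cX$. Since $g_\eps$, $h$, and the coefficients of $\cL$ are
real, Lemma \ref{lemma:modes} implies \eqref{eq:U}.

Finally, we record that
\begin{align}
\label{eq:g}
0 \le g_\eps \le 1, \qquad g_\eps \ge \tfrac14 ~~ \text{ in } B_{\eps^{1+2s}}, \qquad
\widehat{g}_\eps(0) = \frac{1}{\# \Lambda_\eps} \le d^{d/2} \eps^{d(1+2s)}.
\end{align}
The first claim is clear. The second holds because
$\re e^{ik \cdot x} \ge \cos 1 \ge \frac12$ for $k \in \Lambda_\eps$ and
$|x| < \eps^{1+2s}$. For the third, expand the square in the definition of
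$g_\eps$, and note that $\Lambda_\eps$ contains all lattice points of the cube
$[0, d^{-1/2} \eps^{-1-2s}]^d$.

\section{Proof of Lemma \ref{lemma:lower}}
\label{sec:lower}

We apply the maximum principle twice, comparing $U_\eps$ with a rescaled bump
function from below and with $u_0$ from above.

\begin{proof}[Proof of Lemma \ref{lemma:lower}]
Let $\Phi(x,v) := \chi(2x) \chi(2v)$, so that $\Phi \in C_c^\infty(\cB)$,
$\Phi \ge 0$, and $\Phi(0) = 1$. Every point outside $\cB$ is a global minimum of
$\Phi$, so $\cK \Phi \le 0$ there. Thus $\cK \Phi \le M \1_{\cB}$ for some $M > 0$. Set
\begin{align*}
\Phi_\eps(x,v) := \eps^{2s} \Phi(\eps^{-1-2s} x, \eps^{-1} v)
\qquad \text{for } x \in [-\pi,\pi]^d, ~ v \in \R^d,
\end{align*}
and extend it periodically in $x$ to an element of $\cX$. We have
$\cL \Phi_\eps = \cK \Phi_\eps$ everywhere, because
$\cL - \cK = (1 - \chi(v))(1 - v \cdot \nabla_x)$ and $\Phi_\eps(\cdot,v) \equiv 0$
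for $|v| \ge 1$. By \eqref{eq:scaling} with $r = \eps^{-1}$, \eqref{eq:h}, and
\eqref{eq:g}, we obtain in $[-\pi,\pi]^d \times \R^d$
\begin{align*}
\cL \Phi_\eps \le M \1_{B_{\eps^{1+2s}} \times B_\eps} \le \frac{4M}{h_0} \, g_\eps h.
\end{align*}
With $c_1 := h_0/(4M)$, periodicity and \eqref{eq:U} now give
\begin{align*}
\cL (c_1 \Phi_\eps) \le g_\eps h = \cL U_\eps \le h = \cL u_0 ~~ \text{ in } \R^d \times \R^d.
\end{align*}
Lemma \ref{lemma:max} yields $0 \le c_1 \Phi_\eps \le U_\eps \le u_0$. As
$0 \le g_\eps \phi \le 1$, we conclude that
$0 \le F_\eps \le C_1 := 1 + \sup u_0$ and
$F_\eps(0) \ge c_1 \Phi_\eps(0) = c_1 \eps^{2s}$.
\end{proof}

\section{Proof of Lemma \ref{lemma:mean}}
\label{sec:mean}

The mean of $F_\eps$ can be read off from \eqref{eq:def-U}.

\begin{proof}[Proof of Lemma \ref{lemma:mean}]
Since $\phi(0) = 0$, we have $F_\eps(\cdot,0) = U_\eps(\cdot,0)$. All terms of
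\eqref{eq:def-U} with $k \neq 0$ have integral zero over $[-\pi,\pi]^d$. Hence, by
\eqref{eq:g} and $u_0 \le C_1$,
\begin{align*}
\int_{[-\pi,\pi]^d} F_\eps(x,0) \dd x = (2\pi)^d \, \widehat{g}_\eps(0) \, u_0(0)
\le (2\pi)^d d^{d/2} C_1 \, \eps^{d(1+2s)},
\end{align*}
which is the claim.
\end{proof}

\end{document}
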